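\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\vp}{\varphi}\newcommand{\bvp}{{\bar\varphi}}
\newcommand{\bnu}{{\bar\nu}}
\newcommand{\cE}{{\cal E}}\newcommand{\cL}{{\cal L}}\newcommand{\cO}{{\cal O}}
\newcommand{\da}{{\dot\alpha}}\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}\newcommand{\dd}{{\dot\delta}}
\newcommand{\st}{{*}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator*{\ext}{ext}

\begin{document}
\begin{center}
{\bf DUALITY-SYMMETRIC ELECTRODYNAMICS WITH GRAVITY:\\
SELF-INTERACTION AS A CHANGE OF METRIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\begin{abstract}
\noindent The auxiliary tensor fields of Ivanov and Zupnik turn
electromagnetic duality into a linear symmetry of the interaction. We show
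that, once gravity is dynamical, an invariant interaction can be removed
from the gauge sector altogether. Every $U(N)$ duality-symmetric extension
of Einstein-Maxwell theory which is algebraic in the field strengths, with
arbitrary curvature couplings, is mapped by a redefinition of the metric to
Maxwell fields minimally coupled to a higher-derivative gravity. This holds
to all orders of the derivative expansion, and we give a closed formula for
the gravity action. The case $N=1$ proves a conjecture of Cano and Murcia.
If derivatives of the field strength are admitted, the statement for $N=1$
remains true through six derivatives and fails at eight, where exactly two
couplings cannot be removed. For non-null fields it is restored to all
orders, with a gravity Lagrangian rational in the curvature.
\end{abstract}

\section{Introduction}

Electric-magnetic rotations survive in a large family of nonlinear
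deformations of Maxwell theory, selected by a nonlinear condition on the
Lagrangian \cite{GZ,GR}. Ivanov and Zupnik \cite{IZ} linearized this
condition with the help of an auxiliary two-form $V$. They wrote the general
model as
\be
\cL=\tfrac12F\cdot F-2V\cdot F+V\cdot V+E(\nu,\bnu)\,,\label{IZL}
\ee
where $\nu$ and $\bnu$ are the squares of the two chiral parts of $V$, and
showed that it is duality-symmetric precisely when $E=\cE(\nu\bnu)$. The
method was later extended to derivative interactions and to $N$ gauge fields
\cite{IZ2,IZ3}; a recent account is \cite{Kuz}.

Cano and Murcia \cite{CM} studied duality in the presence of nonminimal
couplings to gravity. They considered Lagrangians which are algebraic in $F$
and contain the Riemann tensor with any number of covariant derivatives. They
found that, through six derivatives, every duality-symmetric theory of this
kind can be brought by field redefinitions to the form
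\be
S_{\rm grav}[g]-\tfrac14\int d^4x\sqrt{-g}\,F_{mn}F^{mn}\,,\label{min}
\ee
which we call {\it minimal}. Their Conjecture 1 asserts the same at every
order of the derivative expansion.

For one gauge field without curvature couplings, closely related facts are
known. Self-dual models admit formulations with an auxiliary metric
\cite{AH,FRW} and obey stress-tensor flows \cite{FKST}. Ferko and Martin
\cite{FM} showed that they are exactly the models whose equations are
Maxwell's equations in a unimodular field-dependent metric. Stress-tensor
deformations of matter, in particular the Born-Infeld one, can be traded for
Ricci-based gravities in the Palatini formalism \cite{AOOR,MNT}. We are not
aware of a proof of the conjecture itself, where the Weyl tensor and
derivatives of the curvature enter the electromagnetic Lagrangian.

In this paper we prove the conjecture and determine how far it extends. All
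statements concern formal derivative expansions around Einstein-Maxwell
theory.
\begin{itemize}
\item[(A)] A $U(N)$ duality-symmetric theory without derivatives of the field
strengths is equivalent to a minimal one to all orders. Only the metric is
redefined, and its volume element is preserved. For the models \p{IZL}
coupled to Einstein gravity, duality symmetry is also necessary for such an
equivalence.
\item[(B)] Let $N=1$ and allow derivatives of $F$. A duality-symmetric theory
is equivalent to a minimal one through six derivatives. At eight derivatives
the obstruction consists of exactly two real constants. For $N\geq2$ there is
an obstruction already at six derivatives.
\item[(C)] Let $N=1$ and restrict to non-null fields. Then every
duality-symmetric theory, with or without derivatives of $F$, is equivalent
to all orders to a minimal theory whose Lagrangian has powers of the squared
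traceless Ricci tensor in the denominators.
\end{itemize}
The theories in (B) and (C) include some which were deliberately excluded in
\cite{CM}, but which are duality-symmetric in the perturbative sense
\cite{CJR,IZ2}. Thus (B) shows that the hypothesis of the conjecture cannot
be dropped.

Sect. \ref{S2} fixes the class of theories and recalls the
$(F,V)$-representation. In Sect. \ref{S3} we introduce an auxiliary metric
and prove (A). Sect. \ref{S4} treats derivative interactions and contains the
proofs of (B) and (C). Examples are given in Sect. \ref{S5}.

\section{Duality in extensions of Einstein-Maxwell theory}\label{S2}

\subsection{Actions, duality rotations and equivalence}

We use signature $(-+++)$, put $8\pi G=1$, refer all tensors to a vierbein
$e^a_m$, and write $\int$ for $\int d^4x\det e$. Boundary terms are dropped.
For $N$-plets of two-forms we set
\be
F\cdot F'=\tfrac12F^i_{ab}F'^{\,i\,ab}\,,\qquad
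T_{ab}(F)=F^i_{ac}F^i_b{}^c-\tfrac12\eta_{ab}\,F\cdot F\,.
\ee
The Hodge operator $\st$ is self-adjoint for this product, and $\st^2=-1$. In
spinor notation $T(F)$ is a constant multiple of
$F^i_{\alpha\beta}\bar F^i_{\da\db}$. For $N=1$ we normalize
$\vp=F^{\alpha\beta}F_{\alpha\beta}$ so that
\be
F\cdot F=\vp+\bvp\,,\qquad T_{ac}T^c{}_b=\vp\bvp\,\eta_{ab}\,.\label{Rai}
\ee
The Einstein tensor is $G_{ab}$, and $G^\circ_{ab}$ is its traceless part.

The {\it weight} of a monomial is its number of derivatives: $\nabla$ and $F$
have weight one, and the Riemann tensor has weight two. The actions under
study are
\be
S=S_E[e]+S_M[e,A]+S^{int}[e,F]\,,\qquad
S_E=\tfrac12\int R\,,\qquad S_M=-\tfrac12\int F\cdot F\,,\label{act}
\ee
with $F^i=dA^i$. The Lagrangian of $S^{int}$ is a formal sum of covariant
polynomials of weights $4,5,\ldots$ in $F$, the curvature and their
derivatives. Parity is not assumed. The theory is minimal if $S^{int}$ does
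not depend on $F$.

Treating $F$ as unconstrained, define $K[e,F]$ by
$\delta S=-\int K\cdot\delta F$. The gauge field equations $dF=0$,
$d\st K=0$ are covariant under the $U(N)$ rotations
\be
\delta F=\lambda F+\omega\,\st K\,,\qquad
\delta K=\lambda K+\omega\,\st F\,,\label{rot}
\ee
where $\lambda$ and $\omega$ are constant real matrices, antisymmetric and
symmetric respectively. The theory is {\it duality-symmetric} if these
rotations preserve the relation $K=K[e,F]$. This is the requirement imposed
in \cite{GZ,CM}. The invariance of the Einstein equations follows from it,
as eq. \p{dX} below shows.

Two actions are {\it equivalent} if they are related by shifts of $g_{mn}$
and $A_m$ which are formal sums of covariant, gauge-invariant polynomials of
positive weight. The linear parts of such shifts vanish on free waves, so
equivalent actions have the same tree amplitudes in flat space \cite{KOS}.

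We shall produce equivalences by Moser's deformation argument \cite{Mo}. Let
$X_{ab}$ be a local symmetric tensor and $Y_a$ a local vector, both of
positive weight and, at each weight, polynomial in a parameter $s$. Denote by
$\delta_X$ and $\delta_Y$ the variations $\delta e^a=X^a{}_be^b$ and
$\delta A=Y$. If a family of actions obeys
\be
\partial_sS_s=\delta_XS_s+\delta_YS_s\,,\label{Moser}
\ee
then $S_s$ is constant along the flow $de/ds=-Xe$, $dA/ds=-Y$. This flow can
be integrated by iteration in the weight, so $S_0$ and $S_1$ are equivalent.

\subsection{The $(F,V)$-representation in curved space}

The construction of \cite{IZ,IZ2,IZ3} carries over to \p{act} with the metric
as a spectator. Define
\be
V=\tfrac12(F+K)\,,\qquad U=\tfrac12(F-K)=\tfrac12\,\delta S^{int}/\delta F\,.
\ee
Since $U$ has weight at least three, the relation $V=F-U$ can be inverted by
iteration. The functional $E[e,V]=S^{int}-\int U\cdot U$ then satisfies
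\be
U=\tfrac12\,\delta E/\delta V\,,\label{UE}
\ee
and
\be
S=\ext_V\Big\{S_E+\int\cL_2+E[e,V]\Big\}\,,\qquad
\cL_2=\tfrac12F\cdot F-2V\cdot F+V\cdot V\,.\label{FV}
\ee
Here and below ``ext'' denotes the value at the formal stationary point. The
correspondence $S^{int}\leftrightarrow E$ is one-to-one and leaves the terms
of lowest weight unchanged. If $S^{int}$ contains no derivatives of $F$, all
steps are pointwise and $E$ contains no derivatives of $V$.

The rotations \p{rot} become
\be
\delta V=(\lambda+\omega\st)V\,,\qquad\delta U=(\lambda-\omega\st)U\,,
\label{VU}
\ee
so $U$ transforms contragrediently to $V$. They preserve \p{UE} if and only
if the variation of $E$ is independent of $V$. At $V=0$ this variation
vanishes. Therefore {\it the theory is duality-symmetric if and only if $E$
is $U(N)$ invariant}. By averaging over the group we may take the Lagrangian
of $E$ to be invariant too. It is then even in $V$, and only even weights
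occur.

We also need the variation of the vierbein. For symmetric $X$ introduce the
self-adjoint operator
\be
(D_XF)_{ab}=X_a{}^cF_{cb}+X_b{}^cF_{ac}\,,\qquad
F\cdot D_XF=X^{ab}T_{ab}(F)+\tfrac12X^a{}_a\,F\cdot F\,.\label{DX}
\ee
At fixed $A_m$ one has $\delta_XF=-D_XF$. Vary \p{FV} at fixed $V_{ab}$. The
bilinear part contributes $X^a{}_a\cL_2+K\cdot D_XF$. Substituting $F=V+U$
and $K=V-U$, we obtain
\be
\delta_XS=\int\Big[X^{ab}\big(T_{ab}(V)-G_{ab}-T_{ab}(U)\big)
-X^a{}_a\,V\cdot U\Big]+\delta_XE\,.\label{dX}
\ee
If $E$ is invariant, so is every term on the right.

\section{Self-interaction as a change of metric}\label{S3}

Suppose that $E$ is invariant and contains no derivatives of $V$. By \p{VU},
$V^i_{\alpha\beta}$ and $\bar V^i_{\da\db}$ transform in the defining
representation of $U(N)$ and its dual. By the first fundamental theorem of
invariant theory \cite{We}, all invariant polynomials in them are generated
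by the contractions
\be
\Theta_{\alpha\beta\da\db}=V^i_{\alpha\beta}\bar V^i_{\da\db}\,,\label{Th}
\ee
that is, by the components of $T_{ab}(V)$. For $N=1$ this observation was
used in \cite{CM}. Finite-dimensional Lorentz representations are completely
reducible, so a Lorentz scalar can be written through $T(V)$ covariantly.
Hence
\be
E[e,V]=\hat E[e,T(V)]\,,\label{Ehat}
\ee
where $\hat E[e,t]$ is a local functional of a symmetric traceless tensor
$t_{ab}$ of weight two. In the next two subsections we use only the form
\p{Ehat}, so $\hat E$ may also contain derivatives of $t$.

\subsection{The Maxwell action in an auxiliary metric}

Let $h_{ab}$ be symmetric and traceless. The operator $\exp(D_h)$ is the
action of the unimodular matrix $\exp(h)$ on two-forms. It therefore
preserves $F\cdot\st F'$, and so the self-adjoint operator $D_h$ anticommutes
with $\st$. Self-adjoint operators which anticommute with $\st$ interchange
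the $(1,0)$ and $(0,1)$ parts of a two-form and make up a real
nine-dimensional space. The map $h\mapsto D_h$ is injective by \p{DX}, so it
is onto this space. The odd series $\tanh D_h$ lies in the same space. Thus
there is a unique symmetric traceless tensor $k(h)=h+O(h^3)$ such that
\be
D_{k(h)}=\tanh D_h\,.\label{tanh}
\ee

Now take the interaction $-k^{ab}T_{ab}(V)=-V\cdot D_kV$. The auxiliary
equation gives $V=(1-D_k)^{-1}F$, and
\be
\ext_V\big\{\cL_2-k^{ab}T_{ab}(V)\big\}
=-\tfrac12F\cdot\frac{1+D_k}{1-D_k}F=-\tfrac12F\cdot\exp(2D_h)F\,.
\label{key}
\ee
The two-form $\exp(D_h)F$ consists of the components of $F$ in the vierbein
$\exp(-h)e$, which has the same determinant as $e$. So the integral of
\p{key} is exactly $S_M[\exp(-h)e,A]$.

\subsection{The gravity action to all orders}

We make \p{Ehat} linear in $T(V)$ by a Lagrange multiplier, a tensor version
of the scalar $\mu$ of \cite{IZ}:
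\be
S=\ext_{V,h,t}\Big\{S_E+\int\big[\cL_2+k^{ab}(h)\big(t_{ab}-T_{ab}(V)\big)
\big]+\hat E[e,t]\Big\}\,.\label{Vht}
\ee
Indeed, the equation for $h$ is $t=T(V)$, which returns us to \p{FV}, and the
equation for $t$ is
\be
k(h)=-\delta\hat E/\delta t\,.\label{kt}
\ee
The stationary point is unique, so we may eliminate $V$ first. By \p{key},
\be
S=\ext_{h,t}\Big\{S_E[e]+S_M[\exp(-h)e,A]+\int k^{ab}t_{ab}
+\hat E[e,t]\Big\}\,.\label{ht}
\ee

If $\exp(-h)e$ is taken as the independent vierbein, $h$ and $t$ decouple from
the gauge fields. However, eliminating them at fixed $\exp(-h)e$ and at fixed
$e$ gives different off-shell actions, and we must show that these are
equivalent. For this purpose consider
\be
\Sigma_s=S_E[\exp(sh)e]+S_M[\exp((s-1)h)e,A]+\int k^{ab}t_{ab}
+\hat E[\exp(sh)e,t]\,,
\ee
and let $S_s[e,A]=\ext_{h,t}\Sigma_s$.

First we check that $S_s$ is local. Give $h$ weight two. The terms of
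$\Sigma_s$ which contain $h$ or $t$ start at weight four, and the part of
weight four is
\be
\int h^{ab}\big(t_{ab}-sG_{ab}-(1-s)T_{ab}(F)\big)+\hat E_4[e,t]\,,
\ee
where $\hat E_4$ is the weight-four part of $\hat E$. The auxiliary equations
therefore read
\be
t=sG^\circ+(1-s)T(F)+\ldots\,,\qquad h=-\delta\hat E_4/\delta t+\ldots\,,
\ee
where the dots have weight at least four. At each weight the first equation
fixes $t$ and then the second fixes $h$. The solution $t_s[e,F]$, $h_s[e,F]$
is unique, local and polynomial in $s$ at each weight.

Next, $\Sigma_s$ depends on $s$ and $e$ only through $\exp(sh)e$. Its
$s$-derivative is thus its variation under $\delta e=he$ at fixed $h$ and
$t$. Since $\Sigma_s$ is stationary in $h$ and $t$,
\be
\partial_sS_s=\delta_XS_s\,,\qquad X=h_s[e,F]\,.
\ee
This is \p{Moser} with $Y=0$ and traceless $X$. At $s=0$ we have the original
action \p{ht}. At $s=1$ the Maxwell term contains no auxiliary fields, so
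$S_1=S_{\rm grav}[e]+S_M[e,A]$ with
\be
S_{\rm grav}[e]=\ext_{h,t}\Big\{S_E[\exp(h)e]+\int k^{ab}(h)\,t_{ab}
+\hat E[\exp(h)e,t]\Big\}\,.\label{Sgrav}
\ee

We have proved the first part of (A): {\it every $U(N)$ duality-symmetric
theory without derivatives of the field strengths is equivalent, by a
volume-preserving redefinition of the metric, to Maxwell fields minimally
coupled to the gravity theory \p{Sgrav}.} For $N=1$ this is Conjecture 1 of
\cite{CM}.

The expansion of \p{Sgrav} begins with $S_E+\hat E_4[e,G^\circ]$. On solutions
of the field equations the new vierbein is simply $\exp(-h)e$, with $h$
determined by \p{kt} at $t=T(V)$. A cosmological term can be added to $S_E$
without changing the proof, because $\det e$ is never varied.

\subsection{The converse for nonlinear electrodynamics}

In any metric the two chiral parts of a Maxwell field obey decoupled
equations. In a minimal theory every photon line of a tree diagram describes
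a Maxwell wave in a perturbed metric. Hence the tree amplitudes conserve
photon helicity: with all particles incoming, they vanish unless the two
helicities occur in equal numbers. The relation between helicity conservation
and duality in flat space is discussed in \cite{RS,No}.

Now couple a model \p{IZL} to Einstein gravity and suppose that $E$ is not
invariant. Let $d\geq4$ be the lowest weight at which it contains monomials
$\nu^p\bnu^q$ with $p\neq q$, and let $E'$ be the sum of these monomials of
weight $d=2p+2q$. Apply the redefinition just constructed to the invariant
part of $E$. The full action becomes
\be
S_{\rm grav}+S_M+\int E'(\vp,\bvp)+(\mbox{weight}>d)\,.
\ee
At order $d$ in the momenta, the amplitude with $2p$ photons of one helicity
and $2q$ of the other is the contact term of $\vp^p\bvp^q$. It is a nonzero
polynomial in the undotted momentum spinors of the first group and the dotted
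spinors of the second. These spinors can be chosen freely without violating
momentum conservation, for instance by setting the remaining ones to zero.
The variety of conserved complex null momenta is irreducible for four or more
particles, so the contact term is nonzero at generic momenta. No minimal
theory has such an amplitude.

Thus, {\it for the models \p{IZL}, the condition $E=\cE(\nu\bnu)$ is necessary
and sufficient for the self-interaction to be transferable to the gravity
sector.} This completes (A).

\section{Interactions with derivatives of the field strength}\label{S4}

An invariant $E$ which contains derivatives of $V$ need not have the form
\p{Ehat}. From now on $N=1$, unless stated otherwise.

\subsection{Redefinitions which preserve duality}\label{S41}

We would like to simplify $E$ by using the Einstein-Maxwell equations for the
auxiliary field,
\be
G_{ab}=T_{ab}(V)\,,\qquad\nabla^aV_{ab}=0\,,\qquad\nabla^a\st V_{ab}=0\,.
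\label{shell}
\ee
The third equation is not an equation of motion of \p{FV}, and the invariance
of $E$ must be kept at higher orders. So this step needs a justification.

Take an invariant term of weight $d\geq4$ which is a combination of
\p{shell} and their derivatives. After integration by parts it reads
\be
\Delta=\int\Big[X^{ab}\big(T_{ab}(V)-G_{ab}\big)+Y^b\nabla^aV_{ab}
+Y'^{\,b}\nabla^a\st V_{ab}\Big]\,,
\ee
where $X,Y,Y'$ are local functions of $e$ and $V$ of weight $d-2$. By
averaging over $U(1)$ we may assume that $X$ is invariant and that $(Y,Y')$
rotates like $(V,\st V)$. Then $dY-\st dY'$ rotates like $V$.

Define a family of interactions by $E_0=E$ and
\be
\partial_sE_s=\Delta+\delta_XE_s+\int\Big[U\cdot(dY-\st dY')
-X^{ab}T_{ab}(U)-X^a{}_a\,V\cdot U\Big]\,,\label{flow}
\ee
where $U=\frac12\delta E_s/\delta V$. All terms after $\Delta$ have weight at
least $d+2$, and their part of a given weight involves only lower-weight
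parts of $E_s$. Hence \p{flow} has a unique solution. By \p{VU} and induction
on the weight, this solution is invariant.

For the corresponding actions, $\partial_sS_s$ equals $\partial_sE_s$ at the
stationary value of $V$. By \p{dX}, the terms with $X$ add up to
$\delta_XS_s$. The other terms are
\be
\int\big[-V\cdot(dY+\st dY')+U\cdot(dY-\st dY')\big]
=-\int\big[K\cdot dY+F\cdot\st dY'\big]\,.
\ee
The first term on the right is $\delta_YS_s$, and the second is a boundary
term because $dF=0$. So \p{Moser} holds.

We conclude that {\it an invariant term which vanishes by \p{shell} can be
added to $E$, or removed from it, at the cost of invariant terms of higher
weight.}

\subsection{Reduction through eight derivatives}

Call a term of $E$ {\it gravitational} if $V$ enters it only through the
tensor \p{Th} and its derivatives. By Sect. \ref{S41}, such a term can be
replaced with one that does not contain $V$, by substituting $G^\circ$ for
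$T(V)$. We have to find the invariant terms of weight $d\leq8$ modulo
gravitational terms, total derivatives and eqs. \p{shell}.

Modulo \p{shell} and monomials with more fields, the derivatives of $V$ and of
the curvature reduce to the totally symmetrized spinor derivatives of
$V_{\alpha\beta}$, of the Weyl spinor $\psi_{\alpha\beta\gamma\delta}$, and of
their conjugates \cite{PR}. At given weight the number of fields is bounded.
By descending induction on this number we may therefore ignore monomials with
more fields, and treat all fields as free waves in flat space. As usual
\cite{SW}, we then substitute
$V_{\alpha\beta}\to\lambda_\alpha\lambda_\beta$, $\psi\to\lambda^4$ and
$\nabla_{\alpha\da}\to\lambda_\alpha\tilde\lambda_\da$ for each field. A
scalar becomes a polynomial in the brackets $\an{ij}$ and $[ij]$, and
multiples of the total momentum $P$ are total derivatives.

An invariant monomial has $n$ factors $V$, $n$ factors $\bar V$, $w$ Weyl
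spinors and an even number $l$ of derivatives, with $d=2n+2w+l$. It is
gravitational if $n=0$ or $l=0$. The remaining cases with $d\leq8$ are
\be
(n,w,l)=(1,0,l),\ (1,1,l),\ (1,2,2),\ (2,0,2),\ (2,0,4),\ (2,1,2),\ (3,0,2)\,.
\ee

{\it Two or three fields.} The monomial contains brackets of both kinds, and
any two brackets have a label in common. With at most three labels, both
$\an{ij}[jk]$ and $\an{ij}[ij]$ are multiples of $P$. The monomial is a total
derivative.

{\it Four fields.} For a pair of labels $\epsilon=\{i,j\}$ with complement
$\bar\epsilon=\{k,m\}$, put $x_\epsilon=\an{ij}$ and $y_\epsilon=[km]$.
Momentum conservation gives
$x_\epsilon y_{\epsilon'}=\pm x_{\epsilon'}y_\epsilon$ for any two pairs. Up
to sign, a monomial is therefore determined by its number of $x$'s and by the
combined powers $m_\epsilon$ of $x_\epsilon$ and $y_\epsilon$. Let $q_i$ be
the number of $\lambda_i$'s minus the number of $\tilde\lambda_i$'s, which is
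fixed by the type of the field. Counting spinors gives
\be
m_{ij}-m_{km}=\tfrac12(q_i+q_j-q_k-q_m)\,,\qquad
\#x-\#y=\tfrac12\textstyle\sum_iq_i\,.
\ee
The monomials of lowest degree which satisfy these conditions are
\be
\begin{array}{ll}
VV\bar V\bar V:&\an{12}^2[34]^2\,,\\[2pt]
\psi\psi V\bar V:&\an{12}^4\an{13}^2[14]^2\,,\\[2pt]
\psi\bar\psi V\bar V:&\an{13}^4[23]^2[24]^2\,.
\end{array}\label{four}
\ee
All others are obtained by multiplying with the Mandelstam variables
$x_\epsilon y_{\bar\epsilon}$. We denote these by ${\sf s}=(p_1+p_2)^2$,
${\sf t}=(p_1+p_3)^2$ and ${\sf u}=(p_1+p_4)^2$.

The last two lines of \p{four} already have weight eight. The second line is
the gravitational term $T^{ab}\,\psi\nabla_a\nabla_b\psi$, and its conjugate
is gravitational too. The third line is the real operator
\be
\cO_2=\psi^{\alpha\beta\gamma\delta}\bar\psi^{\da\db\dg\dd}\,
\nabla_{\alpha\da}V_{\beta\gamma}\,\nabla_{\delta\db}\bar V_{\dg\dd}\,.
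\label{O2}
\ee
The first line is multiplied by a symmetric polynomial in ${\sf t},{\sf u}$ of
degree $l/2$. The gravitational term $T^{ab}\Box^jT_{ab}$ gives
${\sf t}^j+{\sf u}^j$. This exhausts degree one. In degree two there is one
more polynomial, ${\sf s}^2$, which corresponds to
\be
\cO_1=\Box\nu\,\Box\bnu\,.\label{O1}
\ee

In the two remaining cases we integrate by parts so that the two derivatives
act on different fields. We use the relations
\be
C_{\alpha\beta\gamma}{}^{\db}\equiv
\bar V^{\da\db}\nabla_{\alpha\da}V_{\beta\gamma}
=\nabla_{\alpha\da}\Theta_{\beta\gamma}{}^{\da\db}\,,\qquad
\bar V^{\da\db}\bar V_{\dg\db}=\tfrac12\bnu\,\delta^\da_\dg\,.\label{C}
\ee
The first holds by the Maxwell equations and shows that $C$ is a derivative
of $\Theta$. We also recall that the product of two undifferentiated
$\bar V$'s has only spins $0$ and $2$, and that of three has only spins $1$
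and $3$.

{\it Five fields.} Up to conjugation these are $\psi VV\bar V\bar V$. If
neither $\bar V$ is differentiated, the rest of the monomial has two dotted
indices, so $\bar V\bar V$ enters as $\bnu$. If one is differentiated, the
rest has one dotted index. The spin $(\frac12,\frac12)$ occurs once in
$\bar V\nabla\bar V$, namely as $\nabla\bnu$. If both are differentiated,
$\nabla\bar V\nabla\bar V$ must be a dotted singlet. This singlet is
antisymmetric in the two factors, so their undotted indices are contracted as
well, and we get $\Box\bnu$.

Integrating by parts, we obtain in every case $\bnu$ times a scalar made of
$\psi,V,V$ and two derivatives. The dotted indices of the derivatives are
contracted with each other, so the derivatives act on different fields. By the
second relation in \p{C}, we may insert $\bnu$ into this contraction as a
product of two $\bar V$'s. The result has the form $\psi\,CC$ or
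$\nabla\psi\,C\,\Theta$ and is gravitational.

{\it Six fields.} If both derivatives act on $V$'s, the three $\bar V$'s enter
through their spin-one part $\bnu\bar V$. This is proportional to the matrix
cube of $\bar V$, and the monomial has the form $CC\Theta$. The conjugate case
is the same.

There remains $\nabla V\nabla\bar V\,VV\bar V\bar V$. If the dotted index of
$\nabla V$ is contracted with $\nabla\bar V$, the two remaining dotted indices
of $\nabla\bar V$ require a spin-one part of $\bar V\bar V$, which vanishes.
So this index is contracted with an undifferentiated $\bar V$ and forms $C$.
Likewise the undotted index of $\nabla\bar V$ forms $\bar C$. The monomial is
$C\bar C\Theta$ and is gravitational.

Applying Sect. \ref{S41} at weights four, six and eight in turn, we find that
{\it every duality-symmetric theory with $N=1$ is equivalent to}
\be
S_{\rm grav}+S_M+\int\big[c_1\cO_1(F)+c_2\cO_2(F)\big]
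+(\mbox{weight}\geq10)\,.\label{nf}
\ee
All real values of $c_1,c_2$ occur, as the choice
$E=\int(c_1\cO_1+c_2\cO_2)$ shows.

\subsection{The two couplings cannot be removed}

In a minimal theory four photons interact at tree level only by the exchange
of one graviton. The sources are conserved and traceless, so Lorentz
invariance reduces the propagator between them to a single function $f$ of the
squared momentum. The source formed by two incoming photons of equal helicity
vanishes. Thus, whatever $S_{\rm grav}$ is, the amplitude equals
\be
\an{12}^2[34]^2\,\big[f({\sf t})+f({\sf u})\big]\,.\label{amp}
\ee
At eighth order in the momenta the square bracket is a multiple of
${\sf t}^2+{\sf u}^2$. The action \p{nf} adds to it a fixed nonzero multiple
of $c_1{\sf s}^2$. These two polynomials are linearly independent, so the
amplitude determines $c_1$.

Next consider two photons and two incoming gravitons of opposite helicities.
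In a minimal theory, the diagrams in which both gravitons end on the photon
line are those of Einstein-Maxwell theory. In the only other diagram the
gravitons first fuse into a virtual one. Go to their centre-of-mass frame and
use transverse polarizations and a covariant gauge. The pair carries angular
momentum $\pm4$ about the collision axis, whereas a tensor of rank two carries
at most $\pm2$. So this diagram vanishes, and the amplitude is independent of
$S_{\rm grav}$. The action \p{nf} adds to it a fixed nonzero multiple of
$c_2\an{13}^4[23]^2[24]^2$, which determines $c_2$.

Hence {\it $c_1$ and $c_2$ are invariants of the theory, and it is equivalent
to a minimal one through eight derivatives if and only if $c_1=c_2=0$.}

For $N\geq2$ take the $U(N)$ invariant interaction of weight six
\be
E=\int\nabla^a\nu^{ij}\,\nabla_a\bnu^{ij}\,,\qquad
\nu^{ij}=V^{i\,\alpha\beta}V^j_{\alpha\beta}\,.
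\ee
Let photons $1,3$ belong to one species and photons $2,4$ to another. A
minimal theory gives $\an{12}^2[34]^2f({\sf t})$, while this interaction gives
a nonzero multiple of $\an{12}^2[34]^2\,{\sf s}$. It cannot be removed, and
(B) is proved.

\subsection{Non-null fields}

In Einstein-Maxwell theory a non-null field is determined by the metric up to
a constant duality rotation \cite{Ra,MW}. This suggests that the obstructions
just found are tied to null fields. Let us therefore allow the Lagrangians and
the redefinitions to contain inverse powers of
\be
a=\nu\bnu=\tfrac14T^{ab}(V)T_{ab}(V)\,,\qquad r=G^{\circ\,ab}G^\circ_{ab}\,,
\ee
both of weight four. After elimination of $V$, the denominators are powers of
$\vp\bvp$ and $r$. The enlarged algebra is graded by weight and closed under
differentiation and variation. The arguments of Sect. \ref{S2} and
Sect. \ref{S41} therefore apply to it unchanged.

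We first recall the Rainich mechanism in spinor form. The Leibniz rule gives
\be
\bar V^{\da\db}\nabla_m\Theta_{\alpha\beta\da\db}
=\bnu\,\nabla_mV_{\alpha\beta}+\tfrac12V_{\alpha\beta}\nabla_m\bnu\,.
\label{Leib}
\ee
Contract the undotted index of the derivative with $\alpha$. The first term on
the right then vanishes by the Maxwell equations. Multiplying by
$V^{\gamma\beta}$, we get
\be
\nu\,\nabla^\gamma{}_\dg\,\bnu
=4\,\Theta^{\gamma\beta\da\db}\,\nabla^\alpha{}_\dg\,
\Theta_{\alpha\beta\da\db}\,.\label{compl}
\ee
So $w_m=\nu\nabla_m\bnu/a$ is expressed through $\Theta$. Now multiply
\p{Leib} by $\nu/a$ and use
$\nu\bar V^{\da\db}=\Theta^{\gamma\delta\da\db}V_{\gamma\delta}$:
\be
\nabla_mV_{\alpha\beta}=a^{-1}\big(\Theta^{\gamma\delta\da\db}
\nabla_m\Theta_{\alpha\beta\da\db}\big)V_{\gamma\delta}
-\tfrac12w_mV_{\alpha\beta}\,.\label{DV}
\ee

Iterating \p{DV}, we see that modulo the Maxwell equations every derivative of
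$V$ is linear in the undifferentiated $V$. The coefficients are polynomials in
$a^{-1}$, $\Theta$ and derivatives of $\Theta$. The same is true of $\bar V$.
An invariant monomial contains equally many $V$'s and $\bar V$'s, which now
pair into $\Theta$'s. Finally, the Einstein equation replaces $T(V)$ by
$G^\circ$. This is also legitimate in the denominators, because
\be
\frac1a-\frac4r=\frac{(G^\circ+T)^{ab}(G^\circ-T)_{ab}}{a\,r}\,.
\ee

Thus, modulo \p{shell}, every invariant term equals a function of the metric
alone. By Sect. \ref{S41} we can remove $V$ from $E$ at weight four, then at
weight six, and so on. The redefinition used at weight $d$ starts at weight
$d-2$, so the composition of all steps is a well-defined formal series.

This proves (C): {\it in the region $\vp\bvp\neq0$, $r\neq0$, every
duality-symmetric theory with $N=1$ is equivalent to a minimal one whose
Lagrangian at each weight is a polynomial in the curvature and its
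derivatives, divided by a power of $r$.} The region includes all non-null
solutions of the Einstein-Maxwell equations, on which $r=4\vp\bvp$.

\section{Examples}\label{S5}

\subsection{Nonlinear electrodynamics and Born-Infeld theory}

For $E=\int\cE(a)$ we may take $\hat E=\int\cE(\frac14t^{ab}t_{ab})$. Then
\p{kt} gives $k=-\frac12\cE_aT(V)$, where $\cE_a=d\cE/da$. By \p{Rai},
$k^2=b/4$ as a matrix, where $b=a\,\cE_a^2$ is the invariant variable of the
$\mu$-representation of \cite{IZ}. It follows that $D_k^3=b\,D_k$, and
\p{tanh} is solved by $h=k\,{\rm artanh}(\sqrt b)/\sqrt b$. On solutions, the
metric of the minimal theory is therefore
\be
\hat g_{mn}=\frac{g_{mn}+\cE_a\,T_{mn}(V)}{\sqrt{1-a\,\cE_a^2}}\,.
\ee
This is a unimodular field-dependent metric of the kind found in \cite{FM}.
Its dynamics is governed by \p{Sgrav},
\be
S_{\rm grav}=S_E+\tfrac14\,\cE_a(0)\int G^{\circ\,ab}G^\circ_{ab}+\ldots\,.
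\ee
Born-Infeld theory with unit Born scale has
$\cE=\frac12a-\frac18a^2+\ldots$ \cite{IZ}, so the coefficient is $\frac18$.

\subsection{Actions quadratic in the field strength}

The general invariant interaction which is algebraic and quadratic in $V$ is
$E=-\int\chi^{ab}T_{ab}(V)$, where $\chi$ is a symmetric traceless tensor
built from the curvature. By \p{key} the electromagnetic Lagrangian is
\be
-\tfrac12F\cdot\frac{1+D_\chi}{1-D_\chi}F\,.
\ee
For $N=1$ these are the linear theories of \cite{CM,CM2}. Here $k(h)=\chi$,
so the new vierbein $\hat e=\exp(-h)e$ does not depend on $F$, and
$S_{\rm grav}[\hat e]=S_E[e]$.

\subsection{The four-photon obstruction}

Since $\nabla_m\bnu=w_m\bnu$, the operator \p{O1} can be written as
\be
\cO_1=a\,\big|\nabla^mw_m+w^mw_m\big|^2\,.
\ee
Substituting \p{compl} and $T(V)=G^\circ$ turns it into a rational function of
the Ricci tensor and its derivatives. By (B), no polynomial in the curvature
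and its derivatives can replace this function.

\section{Conclusion}

The linear duality symmetry of the auxiliary interaction has a direct
gravitational meaning. An algebraic invariant interaction depends only on the
Maxwell stress tensor of the auxiliary field. It can therefore be absorbed
into the metric to all orders, for any number of gauge fields and any
curvature couplings. For one gauge field with derivative interactions, the
first couplings which cannot be absorbed are \p{O1} and \p{O2}. For non-null
fields all couplings can be absorbed, at the price of denominators.

We have not addressed the convergence of the series, and the equivalences say
nothing about solutions which are nonperturbative in the higher-derivative
couplings. The complete list of polynomial obstructions beyond eight
derivatives also remains open. It is infinite: eq. \p{amp} accounts for only
one of the $\lfloor j/2\rfloor+1$ four-photon couplings of weight $4+2j$.
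Another natural problem is to find a counterpart of \p{Sgrav} in
supergravity.

\end{document}
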